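\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Power concavity for critical combined nonlinearities]{Power concavity of normalized ground states for elliptic equations with critical combined nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the level sets of positive solutions of
$$-\Delta u+\lambda u=\mu u^{p-1}-u^{q-1}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,$$
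where $\Omega\subset\R^N$ is bounded and convex, $N\ge3$, $\lambda\ge0$, $\frac{2N}{N-2}\le p\le\frac{2N+2}{N-2}\le q$ and $p<q$. For every prescribed $L^p$ norm there is a ground state such that $u^{-2/(N-2)}$ is strictly convex. If $\Omega$ is smooth and strictly convex, every ground state has this property. This answers P.-L. Lions' question on convex level sets for these solutions, without symmetry or stability assumptions. The main tool is a rearrangement which makes $u^{-2/(N-2)}$ convex, keeps the support in its convex hull, preserves the critical Sobolev norm, and does not increase the Dirichlet integral.
\end{abstract}
\maketitle

\section{Introduction and main results}

We consider the Dirichlet problem with competing powers
$$-\Delta u+\lambda u=\mu u^{p-1}-u^{q-1},\quad u>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\partial\Omega,\eqno(P_\mu)$$
where $N\ge3$, $\Omega\subset\R^N$ is a bounded convex domain, $\lambda\ge0$, $\mu>0$ and $2^*:=\frac{2N}{N-2}\le p<q$. The function $\tilde u=\mu^{1/(p-2)}u$ solves
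$$-\Delta\tilde u+\lambda\tilde u=\tilde u^{p-1}-\eps\tilde u^{q-1},\qquad \eps=\mu^{-\frac{q-2}{p-2}}.$$
For $\lambda=0$ this is the problem of Merle and Peletier \cite{MP1,MP2}, who studied solutions that concentrate at a point as $\eps\to0$.

The associated functionals on $H^1_0(\Omega)\cap L^q(\Omega)$ are
$$J(u):=\frac12\int_\Omega(|\nabla u|^2+\lambda u^2)+\frac1q\int_\Omega|u|^q,\qquad I_\mu(u):=J(u)-\frac\mu p\int_\Omega|u|^p.$$
A nonnegative minimizer of $J$ under the constraint $\|u\|_p^p=a$ will be called a \emph{normalized ground state} at level $a>0$. It solves $(P_\mu)$ with $\mu$ a Lagrange multiplier.

In 1981, Lions \cite{Li} asked whether positive Dirichlet solutions of $-\Delta u=f(u)$ in a convex domain have convex superlevel sets. This is true for the first eigenfunction \cite{BL} and for sublinear powers \cite{Ke}. It is false for general $f$ by Hamel, Nadirashvili and Sire \cite{HNS}, and even for stable solutions \cite{Zh}. So the question has to be decided equation by equation. For superlinear equations, Lee and V\'azquez \cite{LV} constructed a power concave solution when $f$ is a subcritical power, and Gallo, Mosconi and Squassina \cite{GMS} proved the following.

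\smallskip
\noindent{\bf Theorem A.} {\it Let $\Omega$ be bounded and convex, $\sigma>0$ and $1<s<2^*-1$. Then $-\Delta u=\sigma(u^s-u)$ has a positive Dirichlet solution such that $u^{(1-s)/2}$ is convex.}
\smallskip

This solution comes from a continuation argument. As pointed out in \cite{GMS}, the argument does not show that it is a ground state, nor is it known that minimization among quasiconcave functions produces a solution. Ground states have been treated in cases where a uniqueness theorem is available. These are the planar equation $-\Delta u=u^s$, by Lin \cite{Lin} (see \cite{BCDT,CLPZZ} for all positive solutions), and the logarithmic Schr\"odinger equation \cite{GMS,Log}. We know of no corresponding result for critical or supercritical growth on general convex domains. In particular, the problem has been open for $(P_\mu)$, where positive solutions are not unique.

We show that for $(P_\mu)$ power concavity costs no energy. Put
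$$\bar p:=\frac{2(N+1)}{N-2},\qquad \HH:=\R^N\times(0,\infty),\qquad dm:=y^{-N-2}\,dx\,dy,$$
and for $u\ge0$ let $E(u):=\{(x,y)\in\HH:\ y>u(x)^{-2/(N-2)}\}$. We prove two theorems.

\begin{theorem}\label{t1}
Let $N\ge3$ and let $u\in H^1(\R^N)\cap L^\infty(\R^N)$ be nonnegative with compact support. There is a nonnegative $u^\sharp\in H^1(\R^N)\cap L^\infty(\R^N)$, vanishing outside the convex hull of $\supp u$, such that

(i) $(u^\sharp)^{-2/(N-2)}:\R^N\to(0,+\infty]$ is convex;

(ii) $\|\nabla u^\sharp\|_2\le\|\nabla u\|_2$;

(iii) $\int_{E(u^\sharp)}\psi\,dm\le\int_{E(u)}\psi\,dm$ for every convex $\psi:\HH\to\R$.

\noindent In particular,
\begin{equation}\label{norms}
\int(u^\sharp)^s\le\int u^s\quad\text{if }0<s\le2^*\text{ or }s\ge\bar p,\qquad
\int(u^\sharp)^s\ge\int u^s\quad\text{if }2^*\le s\le\bar p.
\end{equation}
\end{theorem}

\begin{theorem}\label{t2}
Let $N\ge3$, let $\Omega$ be bounded and convex, $\lambda\ge0$, $2^*\le p\le\bar p\le q$ and $p<q$.

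(i) For every $a>0$ there is a normalized ground state $u_a$ such that $u_a^{-2/(N-2)}$ is strictly convex in $\Omega$. Thus $u_a$ has convex superlevel sets and exactly one critical point.

(ii) If $\Omega$ is strictly convex and of class $C^{2,\alpha}$, every normalized ground state has this property.

(iii) The multiplier $\mu_a$ of $u_a$ tends to $+\infty$ as $a\to0$. For small $a$, problem $(P_{\mu_a})$ has a second solution $U_a$ with $U_a^{-2/(N-2)}$ strictly convex and $I_{\mu_a}(U_a)<I_{\mu_a}(u_a)$.
\end{theorem}

\noindent{\bf Remark 1.1.} Theorem \ref{t2} covers the quintic--septic equation for $N=3$ and the cubic--quintic equation for $N=4,5$. The ranges $p>\bar p$ and $q<\bar p$ remain open, and the method does not reach subcritical $p$, because \eqref{norms} then points the wrong way. We do not prove that normalized ground states are unique, and (iii) concerns only the multipliers $\mu_a$.

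\smallskip
Theorem \ref{t1} is a limit of a statement about sets in hyperbolic space, Proposition \ref{p31}. There we replace a set by an intersection of Euclidean balls which lies below it in the convex order. The convex order comes from minimizing over a cone of convex functions, as it does for the log-concave projection of D\"umbgen, Samworth and Schuhmacher \cite{DSS}. We compare the perimeters by a mass transport argument in the manner of Gromov and of Cordero-Erausquin, Nazaret and Villani \cite{CNV}. Since the target is not a ball, a curvature term appears. The main point is that the convex order gives this term a sign (Lemma \ref{l33}). In Theorem \ref{t2}(iii), a constrained solution is read as a second solution at a fixed parameter, as in Wei and Wu \cite{WW}, and the two solutions are told apart by their energies, as in Ma \cite{Ma}.

\smallskip
\noindent\textbf{Organization of the paper}. Section 2 collects the tools. Theorems \ref{t1} and \ref{t2} are proved in Sections 3 and 4. The appendix proves a lemma on Hessians of convex functions.

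\smallskip
\noindent\textbf{Basic notations}. We put $d=N+1$ and write $X=(x,y)\in\R^d$, so that $X_d=y$. On $\HH$ we use $dV=y^{-d}dX$ and $dm=y^{-d-1}dX$. The hyperbolic perimeter of $\rho\in BV_{\rm loc}(\HH)$ is $P(\rho)=\int y^{1-d}|D\rho|$. Sets are identified with their indicator functions. For densities with compact support in $\HH$, $\rho_1\preceq\rho_2$ means that $\int\psi\rho_1\,dm\le\int\psi\rho_2\,dm$ for all convex $\psi:\R^d\to\R$. Taking $\psi=\pm1,\pm y$ shows that $\rho_1,\rho_2$ then have equal masses for both $m$ and $V$. The Legendre transform of $\varphi$ is $\varphi^*$, $T_\#$ denotes push-forward, and $A:B=\tr(AB)$.

\section{Preliminaries}

We first recall three classical results.

\begin{lemma}[Strassen \cite{St}]\label{l21}
Let $\pi_1,\pi_2$ be compactly supported probability measures on $\R^d$ with $\int\psi\,d\pi_1\le\int\psi\,d\pi_2$ for all convex $\psi$. Then there are random vectors $Y\sim\pi_1$ and $X\sim\pi_2$ with $\mathbb E[X|Y]=Y$.
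\end{lemma}

\begin{lemma}[Brenier, McCann \cite{Br,Mc1,Mc2}]\label{l22}
Let $f>0$ be integrable on an open convex set $U\subset\R^d$, and let $\pi$ be a measure of the same mass.

(i) There is a convex $\psi:U\to\R$, unique up to a constant, with $\nabla\psi_\#(f\,dX)=\pi$.

(ii) If $\pi$ has density $g$, then $f=g(\nabla\psi)\det D^2\psi$ a.e., where $D^2\psi$ is the Alexandrov Hessian.

(iii) If $\pi_j$ have the same mass and converge weakly to $\pi$, then the potentials $\psi_j$, after adding constants, converge to $\psi$ locally uniformly in $U$.
\end{lemma}

Part (iii) is a standard consequence of (i). Weak limits of the transport plans have cyclically monotone support, so uniqueness gives $\nabla\psi_j\to\nabla\psi$ in measure. By monotonicity the gradients are then locally uniformly bounded.

\begin{lemma}[Reshetnyak, {\cite[Theorem 2.38]{AFP}}]\label{l23}
If $\Phi:\R^d\to[0,\infty)$ is convex and positively $1$-homogeneous, then $F\mapsto\int_{\partial^*F\cap\HH}y^{1-d}\Phi(\nu)\,d\mathcal H^{d-1}$ is lower semicontinuous under $L^1_{\rm loc}(\HH)$ convergence of sets with locally bounded perimeters. Here $\nu$ is the outer normal.
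\end{lemma}

Next let $\varphi:\R^d\to\R$ be convex with superlinear growth, and let $e$ be a unit vector. For $z\in e^\perp$ and $\sigma\in\R$ put
$$\varphi^\sigma(z):=\min_{t\in\R}\,[\varphi(z+te)-\sigma t].$$
This function is convex in $z$. Call $(z,\sigma)$ \emph{regular} if the minimizer $t$ is unique and $\varphi^\sigma$ is differentiable at $z$. By Fubini's theorem almost every pair is regular. For a regular pair set
$$X(z,\sigma):=z+te,\qquad \xi(z,\sigma):=\nabla\varphi^\sigma(z)+\sigma e.$$
The following description of the Hessian as a measure on the graph of $\partial\varphi$ is proved in the appendix.

\begin{lemma}\label{l24}
There is a Radon measure $M$ on $\R^d\times\R^d$, with values in the nonnegative symmetric matrices, with the following properties. Let $O$ be open and convex, and let $F(X,\xi)$ be continuous and vanish for $X$ outside a compact subset of $O$.

(i) If $\psi_j\in C^2(O)$ are convex and $\psi_j\to\varphi$ locally uniformly in $O$, then
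$$\int F(X,\nabla\psi_j)D^2\psi_j\,dX\to\int F\,dM.$$

(ii) For every unit vector $e$, $\ \int F\,e\otimes e:dM=\iint F(X(z,\sigma),\xi(z,\sigma))\,dz\,d\sigma$.
\end{lemma}

\begin{lemma}\label{l25}
Normalized ground states exist for every $a>0$. Each one solves $(P_\mu)$ with
\begin{equation}\label{nehari}
\mu a=\|\nabla u\|_2^2+\lambda\|u\|_2^2+\|u\|_q^q,\qquad 0<u\le\mu^{1/(q-p)}\quad\text{in }\Omega,
\end{equation}
and is continuous on $\overline\Omega$ and real analytic in $\Omega$. If $\Omega$ is of class $C^{2,\alpha}$, then $u\in C^2(\overline\Omega)$ and $\nabla u\ne0$ on $\partial\Omega$.
\end{lemma}
\begin{proof}
Since $p<q$, the space $H^1_0\cap L^q$ embeds compactly in $L^p$, and the direct method applies. Test the Euler--Lagrange equation with $u$ and with $(u-\mu^{1/(q-p)})_+$ to get the identity and the upper bound. The rest follows from elliptic regularity, the strong maximum principle and Hopf's lemma.
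\end{proof}

\section{Proof of Theorem \ref{t1}}

The first three subsections prove the following result, where convexity is meant in the Euclidean sense.

\begin{proposition}\label{p31}
Let $E\Subset\HH$ have finite perimeter and positive measure. There is an open convex set $K\subset\conv\overline E$ with $K\preceq E$ and $P(K)\le P(E)$.
\end{proposition}

\subsection{Construction of the convex set}

Fix an open box $U$ with $\conv\overline E\subset U\Subset\HH$. Let $\rho_j$ be $(1-\frac2j)$ times a fine mollification of $1_E$, plus $\frac1j\min\{1,\dist(\cdot,U^c)\}$. These functions are Lipschitz, and
$$0<\rho_j<1\ \text{ in }U,\qquad\rho_j=0\ \text{ outside }U,\qquad\rho_j\to1_E\ \text{ in }L^1,\qquad P(\rho_j)\to P(E).$$

For $\rho=\rho_j$ and convex $\varphi:U\to\R$ put
$$\Psi:=\tfrac12|X|^2+\varphi,\qquad \mathcal D(\varphi):=\int_U[\rho\Psi_++(1-\rho)\Psi_-]\,dm.$$
A minimizing sequence for $\mathcal D$ is bounded in $L^1_{\rm loc}(U)$. By convexity a subsequence converges locally uniformly, and by Fatou's lemma its limit $\varphi$ is a minimizer. Define the open convex set
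$$K_j:=\{X\in U:\Psi(X)<0\}.$$
The set $\{\Psi=0\}$ is null because $\Psi$ is strictly convex. Also $\varphi$ is bounded below and $\rho\varphi\in L^1$. We may therefore differentiate $\mathcal D$ at $t=0$ along $\varphi+t\psi$, with $t\ge0$ and $\psi$ convex on $\R^d$, and along $(1+t)\varphi$, with $|t|<1$. This gives
\begin{equation}\label{opt}
K_j\preceq\rho,\qquad\int(\rho-1_{K_j})\varphi\,dm=0.
\end{equation}

In particular $m(K_j)\to m(E)>0$. By Blaschke's selection theorem, a subsequence of $K_j$ converges in the Hausdorff distance to a nonempty open convex set $K_\infty\preceq E$. The test function $\dist(\cdot,\conv\overline E)$ shows that $K_\infty\subset\conv\overline E$. So for large $j$ in the subsequence, $K_j\Subset U$ and $K_j$ contains a ball of a fixed radius $r_0>0$. We shall prove
\begin{equation}\label{goal}
P(K_j)\le P(\rho_j)+C_0\int\rho_j(1-\rho_j^{1/d})\,dV,\qquad C_0=C_0(d,U,r_0).
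\end{equation}
The last integral tends to $0$. Thus \eqref{goal} and Lemma \ref{l23} give Proposition \ref{p31} with the set $K_\infty$.

From now on $j$ is fixed, and we write $K=K_j$, $\rho=\rho_j$.

\begin{lemma}\label{l32}
The function $\varphi$ is Lipschitz in $U$. For every locally bounded Borel $\theta\ge0$ and every convex $\psi:\R^d\to\R$,
\begin{equation}\label{loc}
\int(\rho-1_K)\,\theta(\nabla\varphi)\,\psi\,dm\ge0,\qquad\int(\rho-1_K)\,\theta(\nabla\varphi)\,\varphi\,dm=0.
\end{equation}
\end{lemma}
\begin{proof}
Apply Lemma \ref{l21} to get $Y$ and $X$ with laws proportional to $1_Km$ and $\rho m$. The gradient $\nabla\varphi$ is bounded on $K$. By \eqref{opt}, the nonnegative variable
$$\varphi(X)-\varphi(Y)-\nabla\varphi(Y)\cdot(X-Y)$$
has mean zero, so it vanishes a.s. Hence $\nabla\varphi(Y)\in\partial\varphi(X)$. Since $X$ has a density, $\nabla\varphi(X)=\nabla\varphi(Y)$ a.s. As $\rho>0$ in $U$, it follows that $\nabla\varphi\in L^\infty(U)$. The conditional Jensen inequality given $Y$ yields \eqref{loc}, with equality for $\varphi$.
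\end{proof}

We extend $\varphi$ to a Lipschitz convex function on $\R^d$ and add $\dist(\cdot,U)^2$. The result, still called $\varphi$, is superlinear. Let $M$ be its measure from Lemma \ref{l24}. Taking $\psi=\pm y$ in \eqref{loc} gives
\begin{equation}\label{push}
\nabla\varphi_\#(\rho V)=\nabla\varphi_\#(1_KV).
\end{equation}

\subsection{An inequality for the Hessian}

\begin{lemma}\label{l33}
Let $\zeta\in C_c(\HH)$ satisfy $\zeta\ge\rho-1_K$. Then for every continuous field $\Gamma(\xi)$ of nonnegative symmetric matrices,
$$\int\zeta(X)\,y^{1-d}\,\Gamma(\xi):dM\ge0.$$
\end{lemma}
\begin{proof}
Only a compact set of $\xi$ is involved. By a partition of unity and uniform approximation, it suffices to treat $\Gamma=b(\xi)^2e\otimes e$, where $e$ is a unit vector and $b\ge0$ is bounded and continuous.

Fix $\sigma$ such that $(z,\sigma)$ is regular for a.e. $z$. For $s\ge0$ define the convex function
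$$h_s(X):=\max_{\xi\cdot e=\sigma}\,[\xi\cdot X-\varphi^*(\xi)+s\,b(\xi)\,y].$$
For $\xi'\in e^\perp$ we have $\varphi^*(\xi'+\sigma e)=(\varphi^\sigma)^*(\xi')$. Therefore
$$h_0(z+te)=\varphi^\sigma(z)+\sigma t\le\varphi(z+te),\qquad 0\le h_s-h_0\le s\|b\|_\infty y\quad\text{in }\HH.$$
At a regular pair the maximum defining $h_0$ is attained only at $\xi(z,\sigma)$. The maximizers for $h_s$ converge to this point as $s\to0$, so
\begin{equation}\label{der}
s^{-1}(h_s-h_0)(z+te)\to b(\xi(z,\sigma))\,y\qquad\text{locally uniformly in }t.
\end{equation}

Use \eqref{loc} with $\psi=\max\{\varphi,h_s\}$ and $\theta(\xi)=|\xi\cdot e-\sigma|$, and subtract the two relations. Since $\zeta\ge\rho-1_K$, we obtain
\begin{equation}\label{test}
0\le s^{-2}\int\zeta\,y^{-d-1}\,|\partial_e\varphi-\sigma|\,(h_s-\varphi)_+\,dX.
\end{equation}
On the line $z+\R e$ put $g(t)=(\varphi-h_0)(z+te)$. This function is convex and coercive, with minimum $0$, and $g'=\partial_e\varphi-\sigma$. Hence
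$$\int_\R(c-g)_+|g'|\,dt=c^2\qquad\text{for all }c\ge0.$$
So the contribution of each line to \eqref{test} is bounded uniformly in $s$ and $z$, and only a bounded set of $z$ occurs. If $(z,\sigma)$ is regular, $g$ vanishes only at $X(z,\sigma)$. By \eqref{der} the contribution then tends to $\zeta y^{-d-1}(by)^2$, evaluated at $(X(z,\sigma),\xi(z,\sigma))$. Dominated convergence gives
$$\int_{e^\perp}(\zeta y^{1-d})(X(z,\sigma))\,b(\xi(z,\sigma))^2\,dz\ge0.$$
Integrate in $\sigma$ and apply Lemma \ref{l24}(ii).
\end{proof}

\subsection{Comparison of the perimeters}

Let
$$w(\xi):=\max_{Y\in\overline K}\,[\xi\cdot Y-\varphi(Y)],$$
and let $w_\eps$, $0<\eps<1$, be its convolution with the centered Gaussian of covariance $\eps^2I$. Since $w$ is convex and Lipschitz, $w\le w_\eps\le w+C\eps$. Since $K$ has interior points, $\partial_{ee}w$ is a nonzero measure for each $e$, so $D^2w_\eps>0$. Thus $\nabla w_\eps$ is a diffeomorphism of $\R^d$ onto $K$. Its inverse is $\nabla\varphi_\eps$, where $\varphi_\eps:=w_\eps^*$ satisfies $|\varphi_\eps-\varphi|\le C\eps$ in $K$.

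Define
$$r_\eps(\xi):=\sqrt{|\xi|^2+2w_\eps(\xi)},\qquad n_\eps:=\nabla r_\eps=\frac{\xi+\nabla w_\eps}{r_\eps},\qquad\Gamma_\eps:=\frac{I-n_\eps\otimes n_\eps}{r_\eps}.$$
For every $Y\in\overline K$,
$$|\xi|^2+2w_\eps(\xi)\ge|\xi+Y|^2-2\Psi(Y)\ge|\xi+Y|^2.$$
Hence $r_\eps\ge r_0$, $|n_\eps|\le1$ and $\Gamma_\eps\ge0$. Moreover $Dn_\eps=r_\eps^{-1}D^2w_\eps+\Gamma_\eps$. So for any smooth convex $\psi$, writing $\xi=\nabla\psi(X)$ and $T=\nabla w_\eps(\xi)$,
\begin{equation}\label{div}
\dv\big(y^{1-d}n_\eps(\nabla\psi)\big)=y^{1-d}\,\Gamma_\eps(\xi):D^2\psi+y^{-d}\,\frac{y\dv T-(d-1)(T_d+\xi_d)}{r_\eps(\xi)}.
\end{equation}
Note that $\dv T=D^2w_\eps:D^2\psi\ge0$. The matrices $\Gamma_\eps$ need not converge uniformly. Nevertheless the first term has a limit.

\begin{lemma}\label{l34}
There is a Radon measure $\beta\ge0$ on $\R^d$ with the following property. If $\psi_\eps$ are smooth and convex on an open convex set $O$ and $\psi_\eps\to\varphi$ locally uniformly there, then
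$$\int\zeta\,\Gamma_\eps(\nabla\psi_\eps):D^2\psi_\eps\,dX\to\int\zeta\,d\beta\qquad\text{for all }\zeta\in C_c(O).$$
Moreover,
\begin{equation}\label{beta}
\int\rho\,y^{1-d}\,d\beta\ge\int_Ky^{1-d}\,d\beta.
\end{equation}
\end{lemma}
\begin{proof}
Choose $\chi\in C^1_c(O)$ with $\chi\ge|\zeta|$, and let $\psi$ be smooth and convex in $O$. The constants below depend on $\psi$ only through $\sup_{\supp\chi}|\nabla\psi|$. Put
$$T^\eps=\nabla w_\eps(\nabla\psi),\qquad\eta=T^\eps-T^\delta,\qquad G=(w_\eps-w_\delta)(\nabla\psi).$$
The functions $\Delta\psi$ and $\dv T^\eps$ are nonnegative, and $T^\eps$ takes values in $K$. Integration by parts gives $\int\chi\Delta\psi+\int\chi\dv T^\eps\le C$. Since $\nabla G=D^2\psi\,\eta$ and $|G|\le C(\eps+\delta)$,
$$\int\chi\,\eta\cdot D^2\psi\,\eta=-\int G\dv(\chi\eta)\le C(\eps+\delta).$$
Now $|r_\eps-r_\delta|\le C(\eps+\delta)$ and $n_\eps-n_\delta=\eta/r_\eps+O(\eps+\delta)$. Therefore
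$$\Gamma_\eps-\Gamma_\delta=\eta\otimes\eta_1+\eta_2\otimes\eta+O(\eps+\delta)$$
with $\eta_1,\eta_2$ bounded. The Cauchy--Schwarz inequality for the form $D^2\psi$ yields
\begin{equation}\label{cauchy}
\Big|\int\zeta\,(\Gamma_\eps-\Gamma_\delta)(\nabla\psi):D^2\psi\Big|\le C\sqrt{\eps+\delta}.
\end{equation}

Apply \eqref{cauchy} to mollifications of $\varphi$ and use Lemma \ref{l24}(i). It follows that the limit
$$\int\zeta\,d\beta:=\lim_{\delta\to0}\int\zeta(X)\,\Gamma_\delta(\xi):dM$$
exists. It is a positive functional on $C_c(\R^d)$, hence a measure. To get the stated convergence, take $\psi=\psi_\eps$ in \eqref{cauchy}, let $\eps\to0$ using Lemma \ref{l24}(i), and then let $\delta\to0$.

Finally let $\chi_0\in C_c(K)$ with $0\le\chi_0\le1$. Lemma \ref{l33} with $\zeta=\rho-\chi_0$ and $\Gamma=\Gamma_\delta$ gives, as $\delta\to0$, $\int(\rho-\chi_0)y^{1-d}\,d\beta\ge0$. Let $\chi_0\uparrow1_K$.
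\end{proof}

Put
$$A_\eps(\xi):=\frac{\partial_dw_\eps(\xi)-(d-1)\xi_d}{r_\eps(\xi)}=\frac{d\,\partial_dw_\eps}{r_\eps}-(d-1)(n_\eps)_d.$$
These functions are uniformly bounded. In $K$ we have $\nabla\varphi_\eps\to\nabla\varphi$ a.e. and $w(\nabla\varphi)=X\cdot\nabla\varphi-\varphi$. Hence, a.e. in $K$,
$$n_\eps(\nabla\varphi_\eps)\to n:=\frac{\nabla\Psi}{\sqrt{|\nabla\Psi|^2-2\Psi}},\qquad A_\eps(\nabla\varphi_\eps)\to A:=\frac{y-(d-1)\partial_d\varphi}{\sqrt{|\nabla\Psi|^2-2\Psi}}.$$

\begin{lemma}\label{l35}
$\displaystyle P(K)\le\int_Ky^{1-d}\,d\beta+\int_KA\,dV.$
\end{lemma}
\begin{proof}
Take $\psi=\varphi_\eps$ in \eqref{div}, so that $T(X)=X$, and let $\eps\to0$. By Lemma \ref{l34},
$$\dv(y^{1-d}n)=y^{1-d}\beta+A\,V\qquad\text{in the sense of distributions in }K.$$
Test this with $\chi_s=\min\{1,(-\Psi/s-1)_+\}$, which has compact support in $K$ because $\Psi=0$ on $\partial K$. As $s\to0$, the right side tends to the asserted bound. The left side equals
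$$\frac1s\int_{\{-2s<\Psi<-s\}}y^{1-d}\,n\cdot\nabla\Psi\,dX.$$
By convexity $|\nabla\Psi|$ is bounded away from zero near $\partial K$, so $n\cdot\nabla\Psi=(1+O(s))|\nabla\Psi|$ in this integral. By the coarea formula the left side is $(1+O(s))\,s^{-1}\int_s^{2s}P(\{\Psi<-t\})\,dt$. Its lower limit is at least $P(K)$ by Lemma \ref{l23}.
\end{proof}

\begin{lemma}\label{l36}
With $C_0=d\,r_0^{-1}\sup_Uy$,
$$P(\rho)\ge\int\rho\,y^{1-d}\,d\beta+\int_KA\,dV-C_0\int\rho(1-\rho^{1/d})\,dV.$$
\end{lemma}
\begin{proof}
The measure $\pi_\eps=(\nabla\varphi_\eps)_\#(1_KV)$ has density $(\partial_dw_\eps)^{-d}\det D^2w_\eps$. By \eqref{push} it converges weakly to $\nabla\varphi_\#(\rho V)$. Let $\psi_\eps$ be convex on $U$ with $(\nabla\psi_\eps)_\#(\rho V)=\pi_\eps$. By Lemma \ref{l22}(iii) we may assume that $\psi_\eps\to\varphi$ locally uniformly in $U$.

Write $\xi=\nabla\psi_\eps$ and $T=\nabla w_\eps(\xi)$. By Lemma \ref{l22}(ii),
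$$\det\big(D^2w_\eps(\xi)D^2\psi_\eps\big)=\rho\,(T_d/y)^d\qquad\text{a.e. in }U.$$
This product of matrices has nonnegative eigenvalues. The arithmetic--geometric mean inequality gives $y\,D^2w_\eps:D^2\psi_\eps\ge d\rho^{1/d}T_d$, and therefore
\begin{equation}\label{amgm}
\frac{y\,D^2w_\eps(\xi):D^2\psi_\eps-(d-1)(T_d+\xi_d)}{r_\eps(\xi)}\ge A_\eps(\xi)-C_0(1-\rho^{1/d}).
\end{equation}

Fix $s>0$, put $\rho_s=(\rho-s)_+$, and choose an open convex $O\Subset U$ containing $\supp\rho_s$. Mollifications of $\psi_\eps$ are smooth and convex in $O$, and their gradients and Hessians converge a.e. to those of $\psi_\eps$. Insert them in \eqref{div}, multiply by $\rho_s$ and integrate. The left side is at most $P(\rho_s)\le P(\rho)$, since $|n_\eps|\le1$. In the last term of \eqref{div}, apply Fatou's lemma to $\dv T\ge0$ and dominated convergence to the rest. By \eqref{amgm}, some mollification $\tilde\psi_\eps$ with $|\tilde\psi_\eps-\psi_\eps|\le\eps$ on $O$ satisfies
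$$P(\rho)\ge\int\rho_sy^{1-d}\,\Gamma_\eps(\nabla\tilde\psi_\eps):D^2\tilde\psi_\eps\,dX+\int\rho_sA_\eps(\nabla\psi_\eps)\,dV-C_0\int\rho(1-\rho^{1/d})\,dV-\eps.$$
By the definition of $\psi_\eps$, the second integral equals $\int_KA_\eps(\nabla\varphi_\eps)\,dV+O(s)$, uniformly in $\eps$. Let $\eps\to0$ using Lemma \ref{l34}, and then let $s\to0$.
\end{proof}

Lemmas \ref{l35} and \ref{l36} together with \eqref{beta} give \eqref{goal}. This proves Proposition \ref{p31}.

\subsection{From the perimeter to the Dirichlet integral}

\begin{proof}[Proof of Theorem \ref{t1}]
Assume $u\not\equiv0$. Put $k=\frac{N-2}2$, $v=u^{-1/k}$, $y_0=\|u\|_\infty^{-1/k}$ and $\omega=\conv(\supp u)$. Then
$$D:=\int_{\{u>0\}}v^{-N}|\nabla v|^2=k^{-2}\|\nabla u\|_2^2.$$
For $\nu=(\nu_x,\nu_y)$ and $\eps>0$ let
$$\Phi_\eps(\nu):=\frac2{\eps^2}\Big(\sqrt{\eps^2|\nu_x|^2+\nu_y^2}+\nu_y\Big),\qquad\mathcal E_\eps(F):=\int_{\partial^*F}y^{-N}\Phi_\eps(\nu)\,d\mathcal H^N.$$
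The function $\Phi_\eps\ge0$ is the support function of $\{(2\zeta,\eta):|\zeta|^2+\eps^2\eta^2/4\le\eta\}$. So it increases as $\eps\downarrow0$. For unit vectors its limit is $|\nu_x|^2/|\nu_y|$ if $\nu_y<0$, and $+\infty$ otherwise.

Let $S_\eps(x,y)=(x,\eps y)$. For $F\Subset\HH$ the divergence theorem gives $\int_{\partial^*F}y^{-N}\nu_y=-NV(F)$, whence
$$\mathcal E_\eps(F)=2\eps^{N-2}\,[P(S_\eps F)-NV(S_\eps F)].$$
Take $E_\eps=E(u)\cap\{y<1/\eps\}$ with $\eps$ small. This is the region between the graph of the Sobolev function $\min\{v,1/\eps\}$ and the plane $y=1/\eps$. The graph contributes at most $D$ to $\mathcal E_\eps(E_\eps)$, and the plane at most $4\eps^{N-2}|\omega|$. The order $\preceq$ is invariant under $S_\eps$ and preserves $V$. So Proposition \ref{p31}, applied to $S_\eps E_\eps$, gives convex sets $K_\eps\subset\omega\times[y_0,\infty)$ with
$$K_\eps\preceq E_\eps,\qquad\mathcal E_\eps(K_\eps)\le D+4\eps^{N-2}|\omega|.$$

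By Blaschke's theorem and a diagonal argument, $1_{K_\eps}\to1_K$ a.e. along a sequence $\eps\to0$, for some open convex $K$. The function $1+y$ is $m$-integrable on $\omega\times[y_0,\infty)$. Hence
\begin{equation}\label{order}
\int_K\psi\,dm\le\int_{E(u)}\psi\,dm
\end{equation}
whenever $\psi$ is a maximum of finitely many affine functions. By monotone convergence, \eqref{order} holds for all convex $\psi:\HH\to\R$. In particular $K\ne\emptyset$.

For each $\delta>0$, Lemma \ref{l23} and monotonicity give $\mathcal E_\delta(K)\le\liminf\mathcal E_\eps(K_\eps)\le D$. Letting $\delta\to0$, we find that $\nu_y<0$ a.e. on $\partial K$ and
$$\int_{\partial K}y^{-N}\frac{|\nu_x|^2}{|\nu_y|}\le D.$$
Thus $1_K$ is nondecreasing in $y$, and $K=\{y>v^\sharp(x)\}$ for a convex $v^\sharp:\R^N\to[y_0,+\infty]$ which is infinite outside $\omega$. Define
$$u^\sharp(x):=v^\sharp(x)^{-k}=k\int_0^\infty1_K(x,y)\,y^{-N/2}\,dy.$$
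Then (i) holds, and (iii) is \eqref{order}. For $\phi\in C_c^\infty(\R^N;\R^N)$,
$$\int u^\sharp\dv\phi=k\int_{\partial K}y^{-N/2}\phi\cdot\nu_x\le kD^{1/2}\Big(\int_{\partial K}|\phi|^2|\nu_y|\Big)^{1/2}\le\|\nabla u\|_2\|\phi\|_2.$$
This proves $u^\sharp\in H^1(\R^N)$ and (ii).

Finally, for $s>0$,
$$\int_{E(u)}y^{N+1-ks}\,dm=\frac1{ks}\int u^s.$$
The exponent $N+1-ks$ equals $1$ at $s=2^*$ and $0$ at $s=\bar p$. So this power of $y$ is concave for $2^*\le s\le\bar p$, and convex for $s\le2^*$ or $s\ge\bar p$. Hence (iii) implies \eqref{norms}.
\end{proof}

\section{Proof of Theorem \ref{t2}}

\subsection{Power concavity}

\begin{proof}[Proof of Theorem \ref{t2}(i)]
Let $u$ be a normalized ground state at level $a$, extended by zero. It is bounded by Lemma \ref{l25}, so Theorem \ref{t1} applies. Since $\Omega$ is convex, $u^\sharp\in H^1_0(\Omega)$. Moreover
\begin{equation}\label{four}
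\|\nabla u^\sharp\|_2\le\|\nabla u\|_2,\quad\lambda\|u^\sharp\|_2\le\lambda\|u\|_2,\quad\|u^\sharp\|_q\le\|u\|_q,\quad\|u^\sharp\|_p\ge\|u\|_p.
\end{equation}
Choose $t\in(0,1]$ with $\|tu^\sharp\|_p^p=a$. Then $J(u)\le J(tu^\sharp)\le J(u^\sharp)\le J(u)$. Hence $t=1$, equality holds throughout \eqref{four}, and $u_a:=u^\sharp$ is a normalized ground state.

By Lemma \ref{l25}, the convex function $u_a^{-2/(N-2)}$ is analytic in $\Omega$ and tends to $+\infty$ at $\partial\Omega$. If it were affine on a segment, it would be affine on the whole chord of $\Omega$ containing that segment, which is impossible. So it is strictly convex.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}(ii)]
Let $u$ and $u^\sharp$ be as above. We show that $u=u^\sharp$. By \eqref{nehari} and the equalities in \eqref{four}, they solve $(P_\mu)$ with the same $\mu$. Assume $0\in\Omega$. The Poho\v zaev identity reads
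$$\frac12\int_{\partial\Omega}(x\cdot\nu)|\nabla u|^2=N\Big(\frac\mu p\|u\|_p^p-\frac1q\|u\|_q^q-\frac\lambda2\|u\|_2^2\Big)-\frac{N-2}2\|\nabla u\|_2^2.$$
Its right side is the same for $u^\sharp$, so
\begin{equation}\label{poh}
\int_{\partial\Omega}(x\cdot\nu)\big(|\nabla u|^2-|\nabla u^\sharp|^2\big)=0.
\end{equation}

Fix $x_0\in\partial\Omega$ and put $\psi_s(x)=(s+(x-x_0)\cdot\nu(x_0))_+$. Theorem \ref{t1}(iii) gives
$$\int_\Omega\psi_s\,(u^\sharp)^{\bar p}\le\int_\Omega\psi_s\,u^{\bar p}.$$
By strict convexity, the caps $\Omega\cap\{\psi_s>0\}$ shrink to $x_0$ as $s\to0$. On them $u=(|\nabla u(x_0)|+o(1))\dist(\cdot,\partial\Omega)$, and likewise for $u^\sharp$. Hence $|\nabla u^\sharp(x_0)|\le|\nabla u(x_0)|$.

Since $x\cdot\nu>0$, \eqref{poh} now forces $\nabla u=\nabla u^\sharp$ on $\partial\Omega$. The function $z=u-u^\sharp$, extended by zero, therefore belongs to $H^2(\R^N)$. It satisfies $|\Delta z|\le C|z|$ and vanishes outside $\Omega$. Unique continuation \cite{Ar} gives $z\equiv0$.
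\end{proof}

\subsection{Multiplicity}

\begin{proof}[Proof of Theorem \ref{t2}(iii)]
Let $S$ be the Sobolev constant. By \eqref{nehari},
$$S\|u_a\|_{2^*}^2\le\mu_a\|u_a\|_p^p\le\mu_a^{1+\frac{p-2^*}{q-p}}\|u_a\|_{2^*}^{2^*}.$$
Since $\|u_a\|_{2^*}\le Ca^{1/p}$, we get $\mu_a\to+\infty$ as $a\to0$.

The functional $I_{\mu_a}$ is coercive and weakly lower semicontinuous on $H^1_0\cap L^q$, so it attains its minimum. Fix $\phi\in C_c^\infty(\Omega)$ with $\|\phi\|_p=1$. For small $a$,
$$\min I_{\mu_a}\le J(\phi)-\frac{\mu_a}p<-\frac{\mu_aa}p<I_{\mu_a}(u_a).$$
In particular a minimizer $U$ is nonzero. Let $U_a$ be the normalized ground state given by part (i) at level $\|U\|_p^p$. Then $I_{\mu_a}(U_a)\le I_{\mu_a}(U)$. So $U_a$ also minimizes $I_{\mu_a}$, and it solves $(P_{\mu_a})$. Its energy is lower than that of $u_a$, so the two solutions are distinct.
\end{proof}

\section{Appendix}

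\begin{proof}[Proof of Lemma \ref{l24}]
Fix $e$. On each line $z+\R e$ substitute $\sigma=\partial_e\psi_j$. This gives
\begin{equation}\label{cov}
\int F(X,\nabla\psi_j)\,\partial_{ee}\psi_j\,dX=\iint F\big(X_j,\nabla\psi_j(X_j)\big)\,dz\,d\sigma.
\end{equation}
Here $X_j=X_j(z,\sigma)$ is the point of $O\cap(z+\R e)$ where $\partial_e\psi_j=\sigma$. For a.e. $(z,\sigma)$ there is at most one such point, and the integrand is read as $0$ if there is none. The gradients $\nabla\psi_j$ are locally uniformly bounded. So the integrands on the right are uniformly bounded and supported in a fixed bounded set.

Let $(z,\sigma)$ be regular. Any limit point of $X_j$ in $O$ minimizes $\varphi(z+te)-\sigma t$, and so equals $X(z,\sigma)$. If $X(z,\sigma)\notin O$, the integrand therefore vanishes for large $j$. If $X(z,\sigma)\in O$, then $X_j$ exists for large $j$ and converges to $X(z,\sigma)$, because the minimum is strict. Every limit point $\xi$ of $\nabla\psi_j(X_j)$ lies in $\partial\varphi(X(z,\sigma))$ and satisfies $\xi\cdot e=\sigma$. Its component in $e^\perp$ is then a subgradient of $\varphi^\sigma$ at $z$, so $\xi=\xi(z,\sigma)$.

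By dominated convergence, \eqref{cov} tends to the double integral in (ii), whatever the approximating sequence. Polarization in $e$ shows that the matrix integrals in (i) have a limit independent of the sequence. Taking $O=\R^d$ and mollifications of $\varphi$, we see that this limit is linear in $F$ and is a nonnegative matrix when $F\ge0$. It is thus given by a measure $M$ with the stated properties.
\end{proof}

\end{document}
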